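\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The PT-DT correspondence for symmetry classes of plane partitions}
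\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenne, Webb and Young proved that the box-counting formulae for the Donaldson-Thomas and Pandharipande-Thomas topological vertices differ by MacMahon's function. We extend their theorem to symmetric, cyclically symmetric and totally symmetric configurations with three legs, and we determine the weightings for which such an extension exists. The proof converts symmetric double-dimer sums into minors, and compares them with the Donaldson-Thomas side by means of a $q$-difference module with a threefold symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curve counting on a toric Calabi-Yau threefold reduces, in both Donaldson-Thomas (DT) and Pandharipande-Thomas (PT) theory, to a power series called the topological vertex. The DT vertex $V_\mu$ counts plane partitions with three infinite legs of cross-sections $\mu=(\mu_1,\mu_2,\mu_3)$. The PT vertex $W_\mu$ counts certain pairs $(A,B)$ of box piles, called labelled $AB$ configurations. Jenne, Webb and Young \cite{JWY} proved the identity
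\begin{equation}\label{eq:jwy}
V_\mu=M(q)\,W_\mu,\qquad M(q)=\prod_{i\ge1}(1-q^i)^{-i},
\end{equation}
which was conjectured in \cite{PT}. Permutations of the axes act on both kinds of object. In this paper we extend \eqref{eq:jwy} to the objects fixed by any group $G$ of such permutations.

Up to conjugacy, the nontrivial groups are $S_2=\langle(2\,3)\rangle$, the cyclic group $C_3$, and $S_3$. Give a $G$-orbit of boxes the weight $q$, $a$ or $y$ according as its stabilizers have order $1$, $2$ or at least $3$. For $G$-invariant $\mu$, let $V^G_\mu$ count the invariant plane partitions with legs $\mu$, and let $M^G$ be the same series with empty legs. Let $W^G_\mu(\zeta)$ count the invariant labelled $AB$ configurations, with an extra factor $\zeta$ for each box $(j,j,j)$ of $A$ and $\zeta^{-1}$ for each such box of $B$. All of these series are normalized to have constant term $1$ (see Section~\ref{sec:def}).

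\begin{thm}\label{thm:main}
Let $\mu$ be $G$-invariant, and let $\bn$ be the set of positive numbers of the form $(\mu_1)_i-i+1$.
\begin{enumerate}
\item If $G=S_2$, then, with $a$ and $q$ independent,
\[V^G_\mu=M^G\,W^G_\mu(1)\prod_{n\in\bn}\frac{1-aq^{n-1}}{1+aq^{n-1}}\cdot\frac{(a^2q^{n-1};q)_\infty}{(q^n;q)_\infty}.\]
\item If $G=C_3$ and we count boxes $(q=y^3)$, then
\[V^G_\mu=M^G\,W^G_\mu(e^{2\pi i/3}).\]
\item If $G=S_3$ and we count orbits $(q=a=y)$, then
\[V^G_\mu=M^G\,W^G_\mu(e^{\pi i/3})\prod_{n\in\bn}\frac1{1+q^n}.\]
\end{enumerate}
\end{thm}

In terms of double dimers, each orbit of loops has the usual weight $2$, except that a loop around the origin has weight $-1$ in (2) and $+1$ in (3). The factors which replace MacMahon's function are the classical products \cite{Mac,MRR,KKZ}
\begin{gather*}
M^{S_2}=\prod_{i\ge1}\frac1{1-aq^{i-1}}\prod_{1\le i<j}\frac1{1-a^2q^{i+j-2}},\\
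M^{C_3}=\prod_{i\ge1}\frac{1-y^{3i-1}}{1-y^{3i-2}}\prod_{1\le i\le j}\frac1{1-y^{3(2i+j-1)}},\qquad
M^{S_3}=\prod_{1\le i\le j}\frac1{1-q^{i+2j-2}}.
\end{gather*}
We do not use these evaluations.

The restrictions in (2) and (3) are necessary, even if each principal hook is allowed an arbitrary correction factor. Put $n_i=(\mu_1)_i-i+1$ and $m_i=(\mu_1')_i-i+1$ for $1\le i\le d$, where $d$ is the length of the diagonal of $\mu_1$.

\begin{thm}\label{thm:sharp}
Let $G$ be $C_3$ or $S_3$, and let the weights be positive integer powers of one variable $t$. Suppose there are $\zeta\in\mathbb C^*$ and $\theta_{n,m}\in\mathbb C[[t]]$ such that
\[V^G_\mu=M^G\,W^G_\mu(\zeta)\prod_{i=1}^d\theta_{n_i,m_i}\]
for every invariant $\mu$. Then the weights and $\zeta+\zeta^{-1}$ are those of Theorem~\ref{thm:main}.
\end{thm}

The identity \eqref{eq:jwy} has been extended in other directions. Kuhn, Liu and Thimm \cite{KLT} proved its K-theoretic version. Lin proved a version for $\Z_n$-orbifolds \cite{Lin1} and one-leg cases for $\Z_2\times\Z_2$ \cite{Lin2}. In those results the group colors the boxes rather than permuting them. Godar and Young \cite{GY} gave bijections for at most two legs. The earlier work closest to ours is that of Krefl, Pasquetti and Walcher \cite[Section 5]{KPW}, who expressed $V^{S_2}_\mu$ in Schur functions when $\mu_1=\emptyset$. Section~\ref{sec:DTsym} follows their method and that of \cite{ORV}.

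We now describe the proof. On both sides we cut the configurations along the mirrors and encode the pieces by lattice paths, as is usual for symmetry classes \cite{Oka,Ste}. On the PT side, the condition of being labelled is a global constraint on the double-dimer paths. In Section~\ref{sec:PT} we replace it by a weight supported on a single line, and so express $W^G_\mu$ by minors. For $C_3$, this weight is a variant of Kenyon's $SL_2$ connection \cite{Ken}.

Part (1) then follows by commuting vertex operators. For (2) and (3), we show that the two sides satisfy the same linear relations, indexed by the solutions of a symmetry equation in a $q$-difference module $\cM$. Section~\ref{sec:weights} shows that there are enough solutions to determine both sides, and proves Theorem~\ref{thm:sharp}. The idea of describing the ordinary vertex by fermions on a quantized three-punctured sphere is due to \cite{ADKMV}, and the symmetry of $\cM$ is a form of the triality of the tetrahedron index \cite{DGG}.

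\section{Definitions}\label{sec:def}

Elements of $\Z^3$ are called \emph{cells}, and are ordered coordinatewise. We identify a partition $\nu$ with $\{(u,v)\in\Z^2_{\ge0}:u<\nu_{v+1}\}$. As in \cite{JWY}, let
\[\Cyl_i=\{w\in\Z^3:(w_{i+1},w_{i+2})\in\mu_i\},\]
with indices modulo $3$, and let $\Cyl_i^+$ and $\Cyl_i^-$ be its parts with $w_i\ge0$ and $w_i<0$. Put $\I^-=\bigcup\Cyl_i^-$ and $\III=\bigcap\Cyl_i$. Let $\II_{\bar i}$ consist of the cells outside $\Cyl_i$ and in the other two cylinders, and put $\II=\bigcup\II_{\bar i}$.

The triple $\mu$ is invariant under $(2\,3)$ if $\mu_1=\mu_1'$ and $\mu_2=\mu_3'$, and under $C_3$ if $\mu_1=\mu_2=\mu_3$. We write $\lambda=\mu_3$, $\bn=\{n_1>\dots>n_d\}$ and $\bm=\{m_1>\dots>m_d\}$.

\begin{defn}[{\cite[Section 4.2]{JWY}}]
An \emph{$AB$ configuration} consists of finite up-sets $A$ of $\I^-\cup\III$ and $B$ of $\II\cup\III$. It is \emph{labelled} if no connected component of
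\[(\I^-\cap A)\cup(\II\setminus B)\cup(\III\cap(A\triangle B))\]
meets $\Cyl_i^-\cup\II_{\bar i}$ for two different values of $i$.
\end{defn}

For a finite invariant set of cells, let $\wt$ be the product of the weights of its orbits, and let $\dg$ be the number of its cells $(j,j,j)$. Then
\[V^G_\mu=\sum_\pi\wt\Big(\pi\setminus\bigcup\Cyl_i^+\Big),\qquad
W^G_\mu(\zeta)=\sum_{(A,B)}\zeta^{\dg A-\dg B}\wt(A)\wt(B).\]
Here $\pi$ runs over the invariant order ideals of $\Z^3_{\ge0}$ consisting of $\bigcup\Cyl_i^+$ and finitely many other cells, and $(A,B)$ runs over the labelled $AB$ configurations with $A$ and $B$ invariant. For trivial $G$ these are the two vertices of \cite{JWY}, multiplied by $q^{|\II|+2|\III|}$.

We usually omit $G$ and $\mu$, and we put $c=\zeta+\zeta^{-1}$. The symbol $\doteq$ means equality up to a signed monomial depending only on $\mu$. By comparing constant terms, it suffices to prove Theorem~\ref{thm:main} with $\doteq$ in place of equality.

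\emph{Sector $i$} is the set of cells whose $i$th coordinate is least. Sector $3$ is the union of the \emph{chamber} $\cC=\{w_1\ge w_2\ge w_3\}$ and its image $\cC'$ under $(1\,2)$. The chamber is bounded by the \emph{positive wall} $w_2=w_3$ and the \emph{negative wall} $w_1=w_2$. Adjacent cells always share one of the six images of $\cC$, so order ideals can be glued from these chambers along the walls.

We will need some exterior algebra. Consider a space with an orthonormal basis $e_i$ indexed by an ordered set, and let $e_S$ be the wedge of the $e_i$, $i\in S$, taken in order. Write $\iota_s$ for contraction with $s$ and $\sigma=(-1)^{\deg}$ for the parity operator. Linear maps act on wedges factor by factor. Put
\[\ff=\sum_Se_S,\qquad F(\omega)=\langle\ff,\omega\rangle,\qquad(\epsilon s)_j=s_j+2\sum_{i\text{ before }j}s_i.\]
Thus $F(s_1\wedge\dots\wedge s_d)$ is the sum of the maximal minors of the matrix with rows $s_i$. Unless we say otherwise, the space is the $q$-adic completion $E$ of the span of $e_u=z^u$, $u\ge1$, listed in \emph{decreasing} order.

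\begin{lemma}\label{lem:free}
For any ordered basis,
\begin{equation}\label{eq:free}
F(s\wedge\omega)=F(s)F(\sigma\omega)+F(\iota_{\epsilon s}\omega).
\end{equation}
If $(g_u)_{u\ge0}$ converges to $g_\infty$ and $g^\pm=\sum_{u\ge1}(g_u\pm g_{u-1})e_u$, then
\begin{equation}\label{eq:local}
F(g^-\wedge\omega+\iota_{g^+}\omega+g_0\sigma\omega)=g_\infty F(\omega),\qquad
\iota_{g^-}\ff+g^+\wedge\ff+g_0\sigma\ff=g_\infty\ff.
\end{equation}
\end{lemma}

\begin{proof}
On basis vectors, \eqref{eq:free} follows from $2\sum_{j=k+1}^l(-1)^{j-1}=(-1)^k-(-1)^l$. The case $k=0$ gives the first identity of \eqref{eq:local} for constant $g$. When $g_\infty=0$, that identity is \eqref{eq:free} with $s=g^-$. The second identity is its transpose.
\end{proof}

Finally we define $\cM$. Put $p=q^{-1}$ and $(q)_j=(q;q)_j$, with $1/(q)_j=0$ for $j<0$. We work with series $\gamma=\sum_{n\in\Z}\gamma_nz^n$ over $\mathbb K=\mathbb C((q^{1/3}))$ which converge $q$-adically for all large $|z|$. Write $\CT\gamma=\gamma_0$, $[\gamma]_+=\sum_{n\ge1}\gamma_nz^n$ and $\tilde\gamma_n=q^{\binom{n+1}2}\gamma_n$. Define
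\[(t_1\gamma)_n=q^n\gamma_n,\qquad(t_2\gamma)_n=-\gamma_{n+1},\qquad(t_3\gamma)_n=q^{-n}\gamma_{n-1}.\]
Then $t_2=-z^{-1}$, $t_1t_3=z=qt_3t_1$ and $t_2t_1=-t_3^{-1}$.

\begin{defn}
Let $\cM$ be the $\mathbb K$-span of the series $t_2^ut_1^k\Omega$, $u,k\in\Z$, where $\Omega=1/(-1/z;q)_\infty$. For $\gamma\in\cM$, put
\[(\rho\gamma)_m=\frac{(-1)^m}{(q)_\infty}\sum_nq^{mn}\tilde\gamma_n,\qquad
\Res\gamma=\CT\big((-q/z;q)_\infty\gamma\big)=\sum_{n\ge0}\frac{\tilde\gamma_n}{(q)_n}.\]
The \emph{symmetry equations} for $C_3$ (with $y=q^{1/3}$) and for $S_3$ are
\begin{gather}
\phi=y\,t_3\rho\phi,\label{eq:C}\\
(1+t_1)\delta+(1+t_2^{-1})\rho^2\delta=0.\label{eq:T}
\end{gather}
\end{defn}

The next lemma is proved in Section~\ref{sec:solve}.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item The map $\rho$ preserves $\cM$. It satisfies $\rho t_i=t_{i+1}\rho$ (indices modulo $3$) and $\rho^3=-1$.
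\item $\Res\circ(1-\rho+\rho^2)=0$ on $\cM$.
\item Every element of $z\mathbb K[z]$ equals $[\phi]_+$ for a solution $\phi\in\cM$ of \eqref{eq:C}, and equals $[\delta]_+$ for a solution $\delta\in\cM$ of \eqref{eq:T}.
\end{enumerate}
\end{lemma}

\section{DT}

\subsection{DT box configurations and lattice paths}

Put
\[P_u(z)=\sum_\ell P(u,\ell)z^\ell=q^uz(-qz;q)_{u-1}=(-qz;q)_u-(-qz;q)_{u-1},\qquad r_n=z^n(-qz;q)_\infty.\]
So $P(u,\ell)$ counts strict partitions with $\ell$ parts and largest part $u$. Let $Pe_u=P_u$ and $r_\bn=r_{n_1}\wedge\dots\wedge r_{n_d}$.

Let $\pi$ be an order ideal of $\cC\cap\Z^3_{\ge0}$ consisting of the cells of $\Cyl_1$ and finitely many others. Let $u_j(v)$ be the number of its cells $(w_1,j+v,j)$. This is infinite exactly when $j<d$ and $v<n_{j+1}$. The restriction of $\pi$ to the positive wall is recorded by the set $S$ of finite positive numbers $u_j(0)$. Its restriction to the negative wall is recorded by the set $L$ of positive numbers $\#\{v:u_j(v)>0\}$. We call $S$ and $L$ the \emph{traces} of $\pi$.

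\begin{lemma}\label{lem:DTpaths}
Counted by their cells outside $\Cyl_1$, the ideals with traces $S$ and $L$ have generating function $\langle e_L,r_\bn\wedge Pe_S\rangle$.
\end{lemma}

\begin{proof}
The ideal conditions say that the finite terms of each $u_j$ decrease strictly until they reach $0$, and that $u_{j+1}(v)\le u_j(v+1)$. Draw a nonempty layer $j$ as the path which occupies $[u_j(v),u_j(v-1)-1]$ in column $v$. Its steps are $(v,u)\to(v,u-1)$, of weight $1$, and $(v,u)\to(v+1,u-1)$, of weight $q^u$. It starts with a step of the second kind from $(0,u_j(0))$, or comes down column $n_{j+1}$ from infinity, and it ends at a point $(\ell,0)$ with $\ell\in L$. The second condition says that the paths are disjoint. Now apply the Lindstr\"om-Gessel-Viennot (LGV) lemma \cite{Ste}.
\end{proof}

\subsection{The symmetric class in DT theory}\label{sec:DTsym}

For $G=S_2$ we use semi-infinite wedges of the $e_u$, $u\in\Z$, and $\ff$ is the sum of all of them. A partition $\alpha$ corresponds to the set $\{\alpha_i-i+1\}$. Let $\Gamma_+(x)$ remove, and $\Gamma_-(x)$ add, a horizontal strip with weight $x$ per box. Let $\psi(t)$ be wedge multiplication by $\sum_ut^ue_u$. Up to a shift of charge and a power of $t$, we have $\psi(t)=\Gamma_-(t)\Gamma_+(1/t)^{-1}$, and
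\[\Gamma_+(x)\psi(t)=(1-xt)^{-1}\psi(t)\Gamma_+(x),\qquad\psi(t)\Gamma_-(x)=(1-x/t)\Gamma_-(x)\psi(t);\]
see \cite[Appendix]{Oko}. Put $x_v=aq^{v-1}$, $\Gamma_\pm=\prod_{v\ge1}\Gamma_\pm(x_v)$, and
\[\Psi=\langle\lambda|\,\Gamma_-\,\psi(1/x_{n_1})\cdots\psi(1/x_{n_d})\,|\ff\rangle.\]

\begin{prop}\label{prop:DT2}
For $G=S_2$ we have $V\doteq M\,\Psi\prod_{n\in\bn}(ax_n;q)_\infty/(q)_\infty$.
\end{prop}

\begin{proof}
For $v\ge0$, let $\pi^v$ be the partition formed by the finite rows of $\pi$, in the first coordinate direction, in the plane $w_2-w_3=v$. It is obtained from $\pi^{v-1}$ by adding a horizontal strip if $v\in\bn$, and by removing one otherwise. It equals $\lambda$ for large $v$. The weight of $\pi$ is $\doteq\prod_{v\ge1}x_v^{|\pi^{v-1}|-|\pi^v|}$. Hence $V\doteq\langle\lambda|\cdots\mathsf T_2\mathsf T_1|\ff\rangle$, where $\mathsf T_v=\psi(1/x_v)\Gamma_+(x_v)$ for $v\in\bn$ and $\mathsf T_v=\Gamma_+(x_v)$ otherwise.

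Moving $\psi(1/x_n)$ to the left of all $\Gamma_+(x_v)$ with $v>n$ gives a factor $1/(q)_\infty$. The skew Littlewood identity \cite[I.5, Example 27]{Mac} says that $\Gamma_+\ff=M\,\Gamma_-\ff$. Moving $\Gamma_-$ to the left of $\psi(1/x_n)$ gives the factor $(ax_n;q)_\infty$.
\end{proof}

\subsection{The linear relations in DT theory}

Let $\Theta=(-z;q)_\infty(-q/z;q)_\infty$. By the Jacobi triple product, $\Theta=(q)_\infty^{-1}\sum_iq^{\binom i2}z^i$, so
\begin{equation}\label{eq:theta}
\CT(z^{-j}\Theta\gamma)=(-1)^jq^{\binom j2}(\rho\gamma)_{-j}\qquad(\gamma\in\cM).
\end{equation}
For $u\ge-1$, put
\[K_u(\gamma)=\CT\big(z(-1/z;q)_{u+1}\,r_0\gamma\big)=\CT\frac{\Theta\gamma}{(-q^{u+1}/z;q)_\infty}.\]

\begin{lemma}\label{lem:K}
For $\gamma\in\cM$ we have $K_u(t_3\gamma)=K_{u-1}(\gamma)$ and
\begin{gather}
K_u(\gamma)=\sum_{j\ge0}\frac{q^{ju+\binom{j+1}2}}{(q)_j}(\rho\gamma)_{-j},\label{eq:K1}\\
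\sum_{u\ge1}K_u(\gamma)P_u=[r_0\,\rho\gamma]_+-\sum_{n\ge1}(\rho\gamma)_nr_n.\label{eq:K2}
\end{gather}
\end{lemma}

\begin{proof}
Expanding the denominator and using \eqref{eq:theta} gives \eqref{eq:K1}. The first claim then follows from $\rho t_3=t_1\rho$. For $j\ge0$ and $\ell\ge1$, sorting the strict partitions with $j+\ell$ parts by their $(j+1)$st part $u$ gives
\[\sum_u\frac{q^{ju+\binom{j+1}2}}{(q)_j}P(u,\ell)=[z^\ell]\,z^{-j}r_0.\]
Multiply by $(\rho\gamma)_{-j}z^\ell$ and sum to obtain \eqref{eq:K2}.
\end{proof}

\begin{prop}\label{prop:DT3}
Let $G=C_3$ and $q=y^3$. There is a matrix $(\mathsf V_{nm})_{n,m\ge1}$, independent of $\mu$, such that $V\doteq M\det(\mathsf V_{n_im_j})$ and such that every solution of \eqref{eq:C} satisfies
\[\sum_{n\ge1}q^n\phi_n\mathsf V_{nm}=(-1)^my^{-1}q^{\binom{m-1}2}\phi_{1-m}.\]
\end{prop}

\begin{proof}
An invariant ideal consists of ideals of $\cC$ and $\cC'$, with infinite rows given by $\bn$ and $\bm$, which have the same traces $S$ and $L$. To count free orbits, we count the common wall once and omit the wall $w_2=w_3$. There are $|S|+d$ diagonal cells. Writing $\Sigma S$ for the sum of the elements of $S$, Lemma~\ref{lem:DTpaths} gives
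\begin{equation}\label{eq:sector}
V\doteq\sum_{S,L}y^{|S|}q^{-\Sigma S-\Sigma L}\langle e_L,r_\bn\wedge Pe_S\rangle\langle e_L,r_\bm\wedge Pe_S\rangle.
\end{equation}
Put $(\alpha,\beta)=\sum_\ell q^{-\ell}\alpha_\ell\beta_\ell$. By the Cauchy-Binet formula and the expansion in principal minors, the right side is
\[\det\begin{pmatrix}(r_n,r_m)&(r_n,P_{u'})\\ yq^{-u}(P_u,r_m)&\delta_{uu'}+yq^{-u}(P_u,P_{u'})\end{pmatrix},\qquad n\in\bn,\ m\in\bm,\ u,u'\ge1.\]
The determinant converges, since $yq^{-u}(P_u,P_{u'})$ is divisible by $yq^{u'-1}$. The lower right block has determinant $M$, by the case $d=0$. Let $\mathsf V$ be its Schur complement, formed with all $n,m\ge1$. Then
\[\alpha+\sum_uyq^{-u}(\alpha,P_u)P_u=\sum_{n\ge1}\gamma_nr_n\quad\Longrightarrow\quad\sum_{n\ge1}\gamma_n\mathsf V_{nm}=(\alpha,r_m).\]

Take $\gamma=t_1\phi$ and $\alpha=[r_0\gamma]_+$. Since $t_3^2z^{-2}=qt_1^{-2}$, we have
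\[q^{-u}(\alpha,P_u)=q^{-1}K_{u-2}(z^{-2}\gamma)=K_u(t_1^{-1}\phi).\]
Also $-y\rho t_1^{-1}\phi=yz\rho\phi=\gamma$, by \eqref{eq:C}. So the hypothesis of the implication is \eqref{eq:K2}. Finally, by \eqref{eq:theta},
\[(\alpha,r_m)=q^{-m}\CT(z^{-m-1}\Theta\gamma)=(-1)^mq^{\binom m2}(\rho\phi)_{-m},\]
and $(\rho\phi)_{-m}=y^{-1}q^{1-m}\phi_{1-m}$.
\end{proof}

For $G=S_3$, the invariant triples correspond to the finite sets $\bn$ of positive integers. We may therefore regard $V$ as the linear functional $e_\bn\mapsto V_\mu$.

\begin{prop}\label{prop:DT6}
Let $G=S_3$ and $q=a=y$. For every solution $\delta$ of \eqref{eq:T}, the functional $\Xi=V$ satisfies
\begin{equation}\label{eq:rec}
\sum_{n\ge1}(1+q^n)\delta_n\,\Xi(e_n\wedge\omega)+\delta_0\,\Xi(\sigma\omega)+\sum_{m\ge1}(-1)^mq^{\binom m2}\delta_{-m}\,\Xi(\iota_{e_m}\omega)=0.
\end{equation}
\end{prop}

\begin{proof}
Both traces are now unconstrained, so $V(e_\bn)=F(r_\bn\wedge P\ff)$ by Lemma~\ref{lem:DTpaths}. Let $\gamma=\rho^{-1}\delta$, so that \eqref{eq:T} reads $(1-z)\gamma=(1+t_1)\delta$. Put $g=r_0\gamma$ and $k_u=K_u(\gamma)$.

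By definition, $k_{-1}=g_{-1}$ and $k_0=g_0+g_{-1}$. By \eqref{eq:K1},
\[k_0+k_{-1}=\CT\big(r_0(1+t_1)\delta\big)=g_0-g_{-1}.\]
Hence $3g_{-1}=0$, and $k_0=g_0$. We also have $g_\infty=0$ and $k_\infty=\delta_0$. Since $g^+=[(1+z)g]_+$, the definition of $K_u$ gives $k_u-k_{u-1}=\langle P_u,g^+\rangle$ for $u\ge1$. In other words, $P^Tg^+=k^-$.

Apply the first identity of \eqref{eq:local} to $g$ and $r_\bn\wedge P\ff$. The terms in which $\iota_{g^+}$ or $\sigma$ acts on $P\ff$ add up to
\[\sigma r_\bn\wedge P(\iota_{k^-}\ff+k_0\sigma\ff)=\sigma r_\bn\wedge P(\delta_0\ff-k^+\wedge\ff),\]
by the second identity. Therefore
\[F\Big(\big((g^--Pk^+)\wedge r_\bn+\delta_0\,\sigma r_\bn+\iota_{g^+}r_\bn\big)\wedge P\ff\Big)=0.\]
Now $g^-=[r_0(1+t_1)\delta]_+$ and $k^+_u=K_u((1+t_3)\gamma)$. So \eqref{eq:K2} gives $g^--Pk^+=\sum_{n\ge1}(1+q^n)\delta_nr_n$. By \eqref{eq:theta}, $\langle g^+,r_m\rangle=(-1)^mq^{\binom m2}\delta_{-m}$. This proves \eqref{eq:rec} for $\omega=e_\bn$.
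\end{proof}

\section{PT}\label{sec:PT}

\subsection{PT theory and the double-dimer model}

Let $R_k$ be the set of cells with at least $k$ negative coordinates. A \emph{pair} $(\fA,\fB)$ consists of order ideals of $\Z^3$ which differ in finitely many cells from the reference ideals $R_2\cup\I^-$ and $R_1$. By following rays parallel to the axes, one sees that $R_2\subseteq\fA\subseteq R_2\cup\I^-\cup\III$ and $R_1\subseteq\fB$. The weight of an invariant pair is that of the cells removed from the reference ideals, divided by that of the cells added.

Each ideal gives a dimer configuration on the honeycomb graph with faces $\Z^3/\Z(1,1,1)$. Their superposition $D$ consists of doubled edges and \emph{curves}, namely finitely many loops and some bi-infinite paths. For a face, let $h$ be the number of cells of $\fB\setminus\fA$ over it minus the number of cells of $\fA\setminus\fB$. A curve of \emph{level} $j$ separates $h=j$ from $h=j+1$. Far from the origin, $h$ vanishes on the three positive axes and is positive elsewhere. Each level $j\ge0$ has two ends in each sector, running along its sides, and no end has negative level.

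Given $D$, a pair amounts to a \emph{coloring}: a choice, for each curve, of the side on which $h$ is larger. This choice is prescribed at the ends of the paths and free for the loops. The weight depends only on $D$, because the weight of a cell depends only on its face.

Call a pair, or its superposition, \emph{admissible} if each path has both ends in one sector. By \cite[Theorem 4.4.12]{JWY}, an $AB$ configuration is labelled if and only if the pair
\[\fA=(R_2\cup\I^-\cup\III)\setminus A,\qquad\fB=(R_1\cup\II\cup\III)\setminus B\]
is admissible.

\begin{lemma}\label{lem:loops}
Assume that $\zeta=1$ if $G=S_2$. Then $W(\zeta)\doteq\sum_D\wt(D)\,c^{k(D)}2^{l(D)}$, summed over invariant admissible $D$. Here $k(D)$ is the number of loops around the origin, and $l(D)$ is the number of other orbits of loops.
\end{lemma}

\begin{proof}
We first check that an admissible pair has $\fB\subseteq R_1\cup\II\cup\III$, and so comes from an $AB$ configuration. Otherwise some $w\in\fB\cap\Z^3_{\ge0}$ lies outside two cylinders $\Cyl_i$ and $\Cyl_j$. The rays from $w$ in the negative $i$th and $j$th directions lie in $\fB\setminus\fA$, so no curve of level $0$ crosses their projection. The two ends of level $0$ along the axis between sectors $i$ and $j$ are then joined, a contradiction.

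An invariant coloring is chosen independently on each orbit of loops. The loops around the origin are nested, so each is invariant. If $C_3\subseteq G$, then $\dg A-\dg B=h(0)$, and each such loop contributes $\pm1$ to this number.
\end{proof}

\subsection{Detecting admissibility on a wall}

Let $\ba$ and $\bb$ be the traces of $\fA$ and $\fB$ on the positive wall. These are the sets of positions at which their dimers cross it. List $\ba\triangle\bb$ in decreasing order, writing $\sA$ for an element of $\ba$ and $\sB$ for an element of $\bb$. Coming in from infinity, $h$ starts at $0$, rises at each $\sB$ and falls at each $\sA$. Put
\[\kappa(\ba,\bb)=\prod_{j:\ \text{the $j$th letter is }\sB}\big(1+(-1)^j\big).\]
The definition, and the next lemma, also apply to semi-infinite $\ba\subset\Z$ and finite $\bb\subset\Z$.

\begin{lemma}\label{lem:kappa}
$\kappa(\ba,\bb)=\langle e_\ba,\epsilon^Te_\bb\wedge\ff\rangle$, where $\epsilon^Te_u=e_u+2\sum_{u'>u}e_{u'}$.
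\end{lemma}

\begin{proof}
We use induction on $|\bb|$. Let $u=\min\bb$, $\bb'=\bb\setminus\{u\}$ and $\omega=\epsilon^Te_{\bb'}\wedge\ff$. Comparing coefficients gives $\epsilon^Te_u\wedge\ff=\ff-\iota_{e_u}\ff$. Hence
\[\epsilon^Te_\bb\wedge\ff=\omega-(-1)^{|\bb'|}\iota_{e_u}\omega.\]
The coefficient $\kappa(\ba,\bb')$ of $e_\ba$ in $\omega$ does not depend on whether $u\in\ba$. So the new coefficient equals the old one if $u\in\ba$. Otherwise it is multiplied by $1-(-1)^{|\bb'|+\#\{u'\in\ba:u'>u\}}$, which is $1+(-1)^j$ for the position $j$ of $u$.
\end{proof}

\begin{remark}\label{rem:arcs}
Cut the curves along the mirrors, and call a piece an \emph{arc} if both its ends lie on the wall under consideration. Only ends of arcs lie between the ends of an arc. So its two letters, which are different, have positions of opposite parity. Summing $\kappa$ over its two colorings gives a factor $0+2=2$. Erasing the two letters changes neither $|\ba|-|\bb|$ nor the parities of the other positions.
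\end{remark}

\subsection{The PT vertices as minors}

Put
\[U_n(u)=\frac{q^{n-u}}{(q)_{n-u}}\quad(u\ge1),\qquad U'_n(k)=\frac{q^{kn}}{(q)_{n-1}}\quad(k\ge1),\]
and let $\bar P$ be $P$ with $q$ replaced by $p=q^{-1}$.

In $\cC$, the ideal $\fB$ is $\{w_3<0\}$ with finitely many cells added. It is counted by Lemma~\ref{lem:DTpaths} with $\bn=\emptyset$ and $\bar P$ in place of $P$. The ideal $\fA$ is $\{w_2<0\}\cup\Cyl_3$ with finitely many cells removed. For $0\le j<d$, let $u_j(v)$ be the number of its cells $(w_1,j,j-v)$ in $\cC$. Its traces are the set $\ba$ of positive $u_j(0)$ and the set $J$ of positive numbers $\#\{v:u_j(v)=0\}$.

\begin{lemma}\label{lem:PTpaths}
Counted by the cells removed, the ideals $\fA\cap\cC$ with traces $\ba$ and $J$ have as generating function the minor of $(U_n\mid U'_n)_{n\in\bn}$ in the columns $\ba$ (decreasing) and $J$ (increasing).
\end{lemma}

\begin{proof}
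Each $u_j$ increases weakly to $n_{j+1}$, and $u_j(v)>u_{j+1}(v+1)$ whenever the latter is positive. Draw layer $j$ as the path which comes from $v=\infty$, occupies $[u_j(v),u_j(v+1)]$ in column $v$, and stops on reaching $u=0$ or on leaving column $0$. The inequalities say that these paths are disjoint. For a single path, the numbers $n-u(v)$ form a partition. Its largest part is $n-u$ if the path leaves at $u\ge1$. Otherwise its largest part is $n$, occurring $k$ times. These cases have generating functions $U_n(u)$ and $U'_n(k)$, and LGV applies.
\end{proof}

\begin{prop}\label{prop:PT6}
Let $G=S_3$ and $q=a=y$. Then $W(e^{\pi i/3})\doteq F(s_{n_1}\wedge\dots\wedge s_{n_d})$, where
\[s_n=(\bar P\epsilon U_n\mid U_n\mid U'_n).\]
Here $\epsilon U_n$ is computed in $E$. The first block is listed in decreasing order, and the other two in increasing order.
\end{prop}

\begin{proof}
Give every invariant pair, admissible or not, the extra factor
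\begin{equation}\label{eq:extra}
\kappa(\ba,\bb)\,(-1)^{\lfloor(|\ba|-|\bb|)/2\rfloor}.
\end{equation}
Fix $D$, sum over its colorings, and erase the arcs by Remark~\ref{rem:arcs}. The remaining letters belong first to pieces going to infinity, and then to pieces reaching the negative wall.

A piece of the first kind forms, with its mirror image, a path with ends in different sectors. A piece of the second kind generates a loop around the origin. So $D$ is admissible exactly when there is no piece of the first kind. If there is one, the first remaining letter is $\sB$, because no end has negative level. Then $\kappa=0$.

Otherwise there remain $k=k(D)$ letters, all free. Those in odd positions must be $\sA$, and the sum over the others is
\[\sum_j\binom{\lfloor k/2\rfloor}j2^j(-1)^{\lfloor k/2\rfloor-j}=1=c^k.\]
Every other orbit of loops contributes $2$. By Lemma~\ref{lem:loops}, the weighted sum over all invariant pairs is $\doteq W(e^{\pi i/3})$.

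Reversing a wedge of $r$ factors multiplies it by $(-1)^{\lfloor r/2\rfloor}$. So, by Lemma~\ref{lem:kappa}, \eqref{eq:extra} equals $\sum_S\langle e_\ba,\epsilon^Te_\bb\wedge\bar e_S\rangle$, where $\bar e_S$ is the increasing wedge. Multiply by the minor of Lemma~\ref{lem:PTpaths} and by $\langle e_L,\bar Pe_\bb\rangle$. Summing over $\ba$ and $\bb$ by Cauchy-Binet gives the minor of $(s_n)_{n\in\bn}$ in the columns $(L,S,J)$. It remains only to sum over these sets.
\end{proof}

\begin{prop}\label{prop:PT3}
For $G=C_3$ we have $W(\zeta)\doteq\det(\mathsf W_{n_im_j})$, where
\begin{gather*}
\mathsf W_{nm}=\sum_{u,u'\ge1}\frac{c\,\delta_{uu'}+N(u,u')}{(q)_{n-u}}\,U_m(u')+\frac{y\,q^{m-1}}{(q)_{n-1}(q)_{m-1}(1-q^{n+m-1})},\\
N(u,u')=y^{-1}q^{u'}\sum_\ell q^\ell\bar P(u,\ell)\bar P(u',\ell).
\end{gather*}
\end{prop}

\begin{proof}
Consider ideals $\fA,\fB$ of sector $3$ which differ finitely from the reference ideals. Let $\ba,\bb$ be their traces on the side $w_2=w_3$, and let $\ba',\bb'$ be their traces on the other side. Then $|\ba|=|\ba'|$ and $|\bb|=|\bb'|$. Assume only that $\ba+\bb=\ba'+\bb'$ as multisets. Gluing the two sides along a seam gives a superposition $D$ on the quotient of the honeycomb by $C_3$, and the weight still depends only on $D$. The $j$th singly covered edge of the seam carries a letter from each side. Give it the corresponding entry of
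\[T_j=\begin{pmatrix}c&(-1)^j\\-(-1)^j&0\end{pmatrix},\]
with rows and columns indexed by $\sA,\sB$.

Fix $D$, and sum the product of these entries over the colorings of the pieces into which the seam cuts the curves. Both $T_j\otimes T_{j+1}$ and its transpose fix $\sA\otimes\sB+\sB\otimes\sA$. So an innermost piece with both ends on one side can be pushed across the seam without changing the sum. Do this until no such piece remains. The infinite pieces which meet the seam are then outermost, and there are equally many on the two sides.

If there are any, some path crosses the seam exactly once, so its lifts have ends in different sectors. As before, the first letter on each side is then $\sB$, and the sum vanishes. If there are none, every path lifts to paths with both ends in one sector. Each piece joining the two sides closes up to a loop around the origin and contributes $\operatorname{tr}T_j=c$, while every other loop contributes $2$. By Lemma~\ref{lem:loops}, the total is $\doteq W(\zeta)$.

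Now fix $\ba$ and $\ba'$. A nonzero term has $\bb=\ba'\setminus S$ and $\bb'=\ba\setminus S$, where $S\subseteq\ba\cap\ba'$ is the set of edges with letters $\sA,\sA$. The $i$th element $u'$ of $\ba\triangle\ba'$ has position $i+\#\{u\in S:u>u'\}$, and half of these elements lie in $\ba$. Hence the product of the entries is
\[c^{|S|}(-1)^{\#\{(u,u')\in S\times(\ba\triangle\ba'):\,u>u'\}}.\]
This is the coefficient of $\det N_{\bb',\bb}$ in the Laplace expansion of $\det(c+N)_{\ba,\ba'}$. As in \eqref{eq:sector}, with inverted weights, $\det N_{\bb',\bb}$ is the generating function for $\fB$. So the sum over $\fB$ is $\det(c+N)_{\ba,\ba'}$.

For $\fA$, apply Lemma~\ref{lem:PTpaths} in $\cC$ with $\bn$ and in $\cC'$ with $\bm$, using a common trace $J$. Counting the common wall once, omitting the side $w_2=w_3$, and weighting the diagonal cells gives the factor $y^{|J|}q^{-\Sigma J-\Sigma\bn+\Sigma\ba}$. Cauchy-Binet now yields the determinant. The last term of $\mathsf W_{nm}$ is $\sum_kyq^{-n-k}U'_n(k)U'_m(k)$.
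\end{proof}

\begin{prop}\label{prop:PT2}
For $G=S_2$ we have $\displaystyle W(1)\doteq\Psi\prod_{n\in\bn}\frac{1+x_n}{(1-x_n)(q)_{n-1}}$.
\end{prop}

\begin{proof}
A \emph{switched pair} is defined like a pair, but with the reference ideals exchanged in sector $1$. In the half-space $w_2\ge w_3$, they become
\[\{w_1<0\}\cup\{w_2<0\}\cup\Cyl_3^-\qquad\text{and}\qquad\{w_3<0\}\cup\Cyl_1^-.\]
The ends in sector $1$ now have negative levels. Recoloring the paths with ends in sector $1$ is a weight-preserving bijection from admissible pairs to admissible switched pairs.

Read $\ba$ and $\bb$ along the whole mirror $w_2=w_3$, and give each invariant switched pair the factor $\kappa(\ba,\bb)$. Erase the arcs by Remark~\ref{rem:arcs}. If the first remaining letter is $\sB$, then $\kappa=0$, and a path of level $0$ joins sectors $2$ and $3$. Suppose instead that it is $\sA$. Each negative level has only one end in the half-plane, so it occurs at most once among the remaining letters. They are therefore all $\sA$. No path of nonnegative level meets the mirror, so the pair is admissible. Thus the sum weighted by $\kappa$ is $\doteq W(1)$.

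The parts of $\fA$ with $w_1,w_2\ge0$ in the planes $w_2-w_3=0,1,\dots$ are partitions which grow by horizontal strips to $\lambda$. The first of them corresponds to $\ba$. So $\fA$ contributes $\langle\lambda|\Gamma_-|e_\ba\rangle$.

For $j<d$ and $v<n_{j+1}$, the ideal $\fB$ contains $(w_1,j+v,j)$ exactly when $w_1<j+u_j(v)$, for some integer $u_j(v)$. The conditions are $u_{j+1}(v)<u_j(v+1)\le u_j(v)$, and $\bb=\{u_j(0)\}$. They describe disjoint paths, of which path $j$ occupies $[u_j(v),u_j(v-1)]$ in column $v$ and leaves down column $n_{j+1}$. A single path from $u$ has generating function $x_n^{-u}/(q)_{n-1}$. By LGV, $\fB$ contributes $\det(x_n^{-u})_{n\in\bn,u\in\bb}/\prod_{n}(q)_{n-1}$, up to a fixed monomial. Now use Lemma~\ref{lem:kappa} and
\[\sum_{u\in\Z}x^{-u}\epsilon^Te_u=\frac{1+x}{1-x}\sum_{u\in\Z}x^{-u}e_u.\qedhere\]
\end{proof}

Propositions~\ref{prop:DT2} and~\ref{prop:PT2} prove Theorem~\ref{thm:main}(1).

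\subsection{The linear relations in PT theory}

\begin{lemma}\label{lem:res}
Let $\gamma\in\cM$, $u\ge0$ and $\ell,m\ge1$. Then
\begin{gather}
\Res(t_3^{-u}\gamma)=\sum_n\frac{\tilde\gamma_n}{(q)_{n-u}},\qquad\Res(t_1\gamma)=\Res\big((1-t_3^{-1})\gamma\big),\label{eq:R1}\\
\Res(t_1^{-u}\gamma)=\Res\big((-1/z;p)_u\gamma\big),\label{eq:R2}\\
\Res(t_1^{-u}\rho\gamma)=\Res(t_3^{-u}\gamma)+\Res(t_2^{-u}\rho^2\gamma),\label{eq:R3}\\
\sum_{u\ge1}\Res(t_3^{-u}\gamma)\bar P(u,\ell)=\Res(z^{-\ell}\gamma),\label{eq:R4}\\
(-1)^m\gamma_{-m}=\sum_{u\ge1}\Res(t_2^{-u}\gamma)U_m(u)+\sum_{n\ge0}\frac{\tilde\gamma_n\,q^{m+n}}{(q)_{m-1}(q)_n(1-q^{m+n})}.\label{eq:R5}
\end{gather}
\end{lemma}

\begin{proof}
The operator $t_3$ shifts the sequence $\tilde\gamma$. This gives \eqref{eq:R1}, in fact for all $u\in\Z$. Rescaling $z$ in the constant term gives \eqref{eq:R2}. Equation \eqref{eq:R3} is Lemma~\ref{lem:M}(2) applied to $t_3^{-u}\gamma$.

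We have $\sum_u\bar P(u,\ell)x^u=x^\ell p^{\binom{\ell+1}2}/(p^\ell x;q)_\ell$. Dividing by $(x;q)_\infty$ and taking the coefficient of $x^n$ gives
\[\sum_u\frac{\bar P(u,\ell)}{(q)_{n-u}}=\frac{q^{\binom{n-\ell+1}2-\binom{n+1}2}}{(q)_{n-\ell}},\]
which proves \eqref{eq:R4}.

Multiplying $\gamma$ by $(-q/z;q)_\infty$ and then dividing again gives
\[(-1)^m\gamma_{-m}=\sum_{u\le m}\Res(t_2^{-u}\gamma)\frac{q^{m-u}}{(q)_{m-u}}.\]
In the terms with $u\le0$, the coefficient of $\gamma_n$ is the symmetric function $\sum_i(-1)^ie_{n-i}h_{m+i}=s_{(m,1^n)}$, evaluated at $(q,q^2,\dots)$. The hook formula \cite[I.3, Examples 2 and 9]{Mac} now gives \eqref{eq:R5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\phi$ solve \eqref{eq:C}. Then $\rho\phi=y^{-1}qt_1z^{-1}\phi$ and $\rho^2\phi=yz^{-1}\phi$. By \eqref{eq:R4} and \eqref{eq:R2},
\[\sum_u\Res(t_3^{-u}\phi)N(u,u')=y^{-1}q\Res\big(z^{-1}(-1/z;p)_{u'-1}\phi\big)=\Res(t_1^{-u'}\rho\phi).\]
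Since $c=-1$, equations \eqref{eq:R1} and \eqref{eq:R3} show that the coefficient of $U_m(u')$ in $\sum_n\tilde\phi_n\mathsf W_{nm}$ is $\Res(t_2^{-u'}\rho^2\phi)$. So \eqref{eq:R5}, applied to $\rho^2\phi=yz^{-1}\phi$, becomes
\[\sum_{n\ge1}\tilde\phi_n\mathsf W_{nm}=(-1)^my\,\phi_{1-m}.\]
By Lemma~\ref{lem:M}(3) we may take $[\phi]_+=z^n$. Comparison with Proposition~\ref{prop:DT3} gives
\[\mathsf V_{nm}=y^{-2}q^{\binom n2+\binom{m-1}2}\mathsf W_{nm}.\]
The determinants in Propositions~\ref{prop:DT3} and~\ref{prop:PT3} therefore agree up to a monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\delta$ solve \eqref{eq:T}, and put
\[X_u=\Res(t_3^{-u}\delta),\qquad Y_u=\Res(z^{-u}\rho\delta),\qquad Z_u=\Res(t_2^{-u}\rho^2\delta).\]
Equation \eqref{eq:R3}, equation \eqref{eq:T}, and the image of \eqref{eq:T} under $\rho$ give
\begin{gather}
\Res(t_1^{-u}\rho\delta)=X_u+Z_u,\qquad Z_u+Z_{u+1}=-\Res\big(t_2^{-u}(1+t_1)\delta\big),\label{eq:XZ}\\
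(1+t_3^{-1})\delta=(1-z^{-1})\rho\delta.\label{eq:XY}
\end{gather}
In particular, using \eqref{eq:R1} and \eqref{eq:R2},
\[Y_0=X_0+Z_0,\quad Y_0+Y_1=X_1+Z_1,\quad Z_0+Z_1=X_1-2X_0,\quad X_0+X_1=Y_0-Y_1.\]
These four equations imply $Y_1=Z_1=-X_0$.

Let $s=\sum_{n\ge1}\tilde\delta_ns_n$. By \eqref{eq:R1}, its second block has entries $X_u-X_{u+1}$, and the operator $\epsilon$ of $E$ sends these to $X_u+X_{u+1}$. By \eqref{eq:R4} and \eqref{eq:XY}, its first block therefore has entries $Y_\ell-Y_{\ell+1}$. The entries of its third block add up to $\sum_{n\ge1}\tilde\delta_nq^n/(q)_n=X_0-X_1-\delta_0$. Hence
\[F(s)=Y_1+X_1+(X_0-X_1-\delta_0)=-\delta_0.\]

Now form $\epsilon s$ in the ordering of Proposition~\ref{prop:PT6}. Its three blocks have entries
\[Y_\ell+Y_{\ell+1},\qquad 2Y_1+2X_1-X_u-X_{u+1},\qquad-\sum_{n\ge0}(1+q^n)\tilde\delta_n\frac{q^{kn}}{(q)_n}.\]
For the third, we used $(\epsilon s)_j=2F(s)-s_j-2\sum_{i\text{ after }j}s_i$. By \eqref{eq:R2} and \eqref{eq:XZ},
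\[\sum_\ell(Y_\ell+Y_{\ell+1})\bar P(u,\ell)=\Res\big((t_1^{-u-1}-t_1^{-u})\rho\delta\big)=(X+Z)_{u+1}-(X+Z)_u.\]
So the first block contributes
\[\sum_uU_m(u)\big((X+Z)_u+(X+Z)_{u+1}-2(X+Z)_1\big)\]
to $\langle\epsilon s,s_m\rangle$. Since $Y_1=Z_1$, the first two blocks together contribute $\sum_uU_m(u)(Z_u+Z_{u+1})$. Adding the third, and applying \eqref{eq:XZ} and then \eqref{eq:R5} with $\gamma=(1+t_1)\delta$, we find
\[\langle\epsilon s,s_m\rangle=-(-1)^m(1+q^{-m})\delta_{-m}.\]

With these values, \eqref{eq:free} says precisely that the functional
\[\Xi(e_\bn)=F(s_{n_1}\wedge\dots\wedge s_{n_d})\prod_{n\in\bn}\frac{q^{\binom{n+1}2}}{1+q^n}\]
satisfies \eqref{eq:rec}. So does $V/M$, by Proposition~\ref{prop:DT6}, and both take the value $1$ at $\bn=\emptyset$. By Lemma~\ref{lem:M}(3) we may take $[\delta]_+=z^{n_1}$. Then \eqref{eq:rec} expresses the value at $\bn$ through values at smaller sets. Hence $V=M\,\Xi$, and Proposition~\ref{prop:PT6} completes the proof.
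\end{proof}

\subsection{Example}

For $G=C_3$ and $\lambda=(1)$, we have $W=1-y+y^2/(1-y^3)$. The term $-y$ comes from a single loop around the origin. For $G=S_3$ and $\lambda=(2,1)$, we have
\[W=1+q+2q^2+\frac{2q^3}{1-q}+\frac{q^5}{(1-q)(1-q^2)}.\]
Theorem~\ref{thm:main} gives
\[V=\frac{M\,W}{1+q^2}=1+2q+3q^2+5q^3+8q^4+13q^5+20q^6+30q^7+\cdots,\]
in agreement with a direct count of order ideals.

\section{Weights}\label{sec:weights}

\subsection{Solving the symmetry equations}\label{sec:solve}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
(1) The relations $\rho t_1=t_2\rho$ and $\rho t_3=t_1\rho$ are immediate on coefficients. The third follows from $t_1t_3t_2=-1$. Euler's identity gives $(\rho\Omega)_m=(-1)^m(q^{-m};q)_\infty/(q)_\infty$. Therefore
\[\rho\Omega=t_2\Omega,\qquad\rho^2\Omega=-t_1^{-1}\Omega=(t_2-1)\Omega,\qquad\rho^3\Omega=-\Omega,\]
which proves (1). Note also that $(1-\rho+\rho^2)\Omega=0$.

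(2) The ratio $t_1^k\Omega/\Omega$ is a Laurent polynomial for $k\le0$, and equals $\prod_{i=1}^k(1+q^{-i}/z)^{-1}$ for $k>0$. By partial fractions, $\cM$ is spanned by
\begin{equation}\label{eq:span}
t_2^u\Omega\quad(u\in\Z),\qquad t_1^k\Omega=-\rho^2t_2^{k+1}\Omega\quad(k\ge1).
\end{equation}
The functional in (2) changes sign under $\rho$, so it suffices to test it on $\gamma=t_2^u\Omega$. We have $\Res\gamma=\CT\big((-z)^{-u}/(1+1/z)\big)$, which is $1$ for $u\le0$ and $0$ otherwise. Next, $\Res\rho^2\gamma=-\Res(t_1^{u-1}\Omega)=-1$. Finally,
\[\Res\rho\gamma=-\Res(t_3^{u-1}t_1^{-1}\Omega)=-\sum_j\frac{(-1)^jq^{\binom{j+1}2}}{(q)_j(q)_{u-1-j}},\]
which is $0$ for $u\le0$ and $-1$ otherwise, by the $q$-binomial theorem. This proves (2).

(3) For $0\ne\gamma\in\cM$, let $\deg_i\gamma$ be the degree in $z$ of $\rho^i\gamma$, for $i=0,1,2$. The degrees of $t_3^u\Omega$ are $(u,-1,-u)$.

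The operator $\tau=yt_3\rho$ satisfies $\tau^3=-y^3t_3t_1t_2=y^3/q=1$. So $(1+\tau+\tau^2)t_3^n\Omega$ solves \eqref{eq:C}. For $n\ge1$, its three terms have degrees $n$, $0$ and $1-n$. There is thus a solution of every positive degree, as required.

To treat \eqref{eq:T}, we first show that
\begin{equation}\label{eq:RR}
\deg_0\gamma+\deg_1\gamma+\deg_2\gamma\ge-1\qquad(0\ne\gamma\in\cM).
\end{equation}
The operator $t_1$ changes the degrees by $(0,-1,1)$, so we may assume $\deg_2\gamma=0$. In \eqref{eq:span} we have $\deg_2t_2^u\Omega=0$ and $\deg_2t_1^k\Omega=k$. Hence $\gamma=\sum_{u=i}^jb_ut_2^u\Omega$ with $b_ib_j\ne0$. Its degrees are $(-i,j-1,0)$, which proves \eqref{eq:RR}.

Fix $N\ge1$. The elements $\Omega$, $\rho\Omega$ and $\rho^jt_3^u\Omega$, with $0\le j\le2$ and $1\le u\le N$, are independent, as their degrees show. They span a $\rho$-stable space in which all three degrees are at most $N$. The kernel $\mathcal U$ of $1-\rho+\rho^2$ on this space has dimension $2N+2$.

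For $\delta\in\mathcal U$, let $\eta$ be the left side of \eqref{eq:T}. Using $t_2t_1=-t_3^{-1}$, we compute
\[t_2\eta-\rho\eta=(1+t_2)(1-\rho+\rho^2)\delta=0.\]
So if $\eta\ne0$, its degrees have the form $(e,e-1,e)$. Here $e\le N+1$, and $e\ge0$ by \eqref{eq:RR}. The equation $\eta=0$ therefore imposes at most $N+2$ conditions on $\mathcal U$, and its solutions form a space of dimension at least $N$.

The map $\delta\mapsto[\delta]_+$ is injective on solutions. To see this, apply Proposition~\ref{prop:DT6}, whose proof used only part (1). If $[\delta]_+=0$, then $\omega=1$ gives $\delta_0=0$, and $\omega=e_m$ gives $\delta_{-m}=0$. Hence the solutions in $\mathcal U$ map onto the span of $z,\dots,z^N$.
\end{proof}

\subsection{Necessity of the weights}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Index the series by $\lambda$. The principal hooks of $(2,2)$ are $(2,1)$ and $(1)$, so the hypothesis forces
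\[\Delta:=\frac{V_{(2,2)}V_\emptyset}{V_{(2,1)}V_{(1)}}-\frac{W_{(2,2)}}{W_{(2,1)}W_{(1)}}=0.\]
Put $Q=1+cy+y^2$. Listing the configurations with at most three orbits gives the following series, modulo terms of total degree $4$ in the weights.
{\small
\[\begin{array}{l|l|l}
&C_3&S_3\\\hline
V_\emptyset&1+y+yq+2yq^2&1+y+ya+2ya^2\\
V_{(1)}&1+q+q(2q+y)+q^2(3q+2y)&1+a+a(q+y)+aq(q+a+y)\\
V_{(2,1)}&(1+y+yq+yq^2)(1+q+2q^2+3q^3)&(1+y+ya+ya^2)(1+a+aq+aq^2+a^2q)\\
V_{(2,2)}&1+q+3q^2+q^2(5q+y)&1+a+a(q+a)+a(q^2+2qa+ay)\\
W_{(1)}&Q+qy^2&Q+ay^2\\
W_{(2,1)}&1+q+2q^2+q^2(3q+cy)&1+a+2a^2+a^2(a+cy)\\
W_{(2,2)}&Q+q(cy+2y^2)+cq^2y&Q+a(cy+2y^2)+ca^2y
\end{array}\]}%
The lists include every configuration with at most one orbit off the diagonal. Below, dots stand for terms of higher order.

For $C_3$, the series $\Delta$ is divisible by $q$, and
\[\Delta/q=q-(1+c)y+(2+c)qy+(c^2-1)y^2+\cdots.\]
Its value at $q=0$ is exactly $1/Q-1-y$. If $c=-1$, this value is $-y^3/Q$, so $\Delta=0$ forces $q=y^3$. If $c\ne-1$, the linear terms force $q=y$ and $c=0$. But then $\Delta/q=y^2+\cdots\ne0$.

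For $S_3$, every configuration containing a free orbit also contains an orbit of weight $a$. So $\Delta$ is divisible by $a$, and
\[\Delta/a=3a-q-(1+c)y-q^2-qy+2aq-5a^2+(4+c)ay+(c^2-1)y^2+\cdots.\]
Its value at $a=q=0$ is again $1/Q-1-y$. If $c=-1$, then
\[\Delta/a=a(3+\cdots)-q(1+\cdots)-y^3(1+\cdots).\]
This is nonzero, since no nonempty selection from $3,-1,-1$ has sum zero. If $c\ne-1$, the terms of lowest order in $t$ can cancel in only three ways.
\begin{itemize}
\item $a=y$, $c=2$, and $q$ has higher order. Then $\Delta/a=y^2(4+\cdots)-q(1+\cdots)\ne0$.
\item $q=y$, $c=-2$, and $a$ has higher order. Then $\Delta/a=y^2(1+\cdots)+a(3+\cdots)\ne0$.
\item $q=a=y$ and $c=1$.
\end{itemize}
Only the last remains, and it is the case of Theorem~\ref{thm:main}(3).
\end{proof}

\end{document}
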